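# Stable exceptional points of arbitrary order and hysteresis thresholds in cold Rydberg atomic gases

Claude

*Autonomous unpublished manuscript*

**Interactions in cold Rydberg gases can generate exceptional points and hysteresis. The exceptional points reported so far occur only at special ratios of drive to dissipation. Here we prove that Rydberg blockade and atom loss produce exceptional points of arbitrary order that need no such tuning. For $N$ mutually blockaded atoms driven on resonance with a common Rabi frequency, the full Lindblad generator has a Jordan block of size at least $N$ at every drive strength and every loss rate $\gamma$. Order $N$ is the largest that can persist over an interval of loss rates in any $N$-atom loss model, and independent atoms have no persistent exceptional point. In a gas of arbitrary geometry, the persistent order at the eigenvalue $-\gamma/2$ equals the largest number of resonant atoms that all blockade one another. The same mechanism gives a closed-form law for the hysteresis area under an intensity scan, with a sharp threshold at scan time $2N/\gamma$. The results are analytic and use neither mean-field theory nor post-selection.**

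At an exceptional point (EP) of order $m$, a generator has a Jordan block of size $m$ [1,2]. Symmetries such as charge-conjugation parity (CP) reduce the number of parameters that must be adjusted to reach an EP [3]. Quantum jumps can also create Liouvillian EPs that the non-Hermitian Hamiltonian lacks [4], a question recently taken up for the damped Jaynes–Cummings model [5]. Known routes to high or robust order each impose a condition. Ferromagnetic bosons reach order $N+1$ when the single-particle problem is tuned to its own EP [6]. Lossy fermions reach an order that grows with system size, but under post-selection [7]. Photonic schemes use one-way coupling between identical modes [8]. A dissipative collective spin has an extended exceptional phase, of second order and in the thermodynamic limit [9].

In cold Rydberg gases, Zhang *et al.* reported interaction-induced third-order EPs with CP-symmetry breaking, together with hysteresis loops whose area depends on the scan time [10]. Their mean-field analysis suggested that the EPs remain stable over a range of dissipation strengths. Later work reported orders four and six at selected parameters in arrays of micro-ensembles [11], and Kato and Yoshida found second- and third-order EPs that are forbidden without interactions [12]. This leaves open whether interactions can make a high-order EP truly stable, and how high the order can be.

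Here we answer both questions for particle loss. A non-Hermitian Hamiltonian cannot have an EP that is stable against changes of the loss rate. The full master equation can, with order up to the atom number, and Rydberg blockade attains this limit. We then classify arbitrary blockade geometries, derive the hysteresis law, and treat finite van der Waals interactions.

### Physical Model

We consider $N$ atoms with the ladder $|g\rangle\leftrightarrow|e\rangle\leftrightarrow|r\rangle$ of Ref. [10], and take the intermediate state far from resonance. Its standard elimination [13] leaves a two-photon Rabi frequency $\Omega_j>0$, proportional to the probe amplitude, and a two-photon detuning $\Delta_j$ that includes light shifts. Two atoms closer than the blockade radius $R_b$ cannot both be excited [14]. With $\mathcal P$ the projector enforcing this constraint,

$$
H=\mathcal P\Big[\sum_j\Big(\frac{\Omega_j}{2}(\sigma^j_{rg}+\sigma^j_{gr})+\Delta_j\sigma^j_{rr}\Big)+\sum_{j<k}V_{jk}\sigma^j_{rr}\sigma^k_{rr}\Big]\mathcal P, \tag{1}
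$$

where the $V_{jk}$ are any finite interactions. A Rydberg atom is removed at rate $\gamma$, for example by photoionization. Writing $L_j=|\text{lost}\rangle\langle r|_j$,

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\gamma\sum_j\Big(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\Big). \tag{2}
$$

The density matrix is block diagonal in the set $S$ of surviving atoms. We call each block a sector and write $\Omega_S^2=\sum_{j\in S}\Omega_j^2$. Blockaded ensembles with such losses were studied in Refs. [15,16], and a relaxation time growing with atom number was derived in Ref. [16].

More generally, a *loss model* is any finite-dimensional equation of the form (2) with at most $N$ particles. Its Hermitian $H$ conserves the particle number $n$, each $L_j$ lowers $n$ by one, and neither depends on $\gamma$. We say that $\mathcal L$ has *stable order* $m$ at an eigenvalue if its largest Jordan block there has size $m$ for all but finitely many $\gamma>0$. A stable EP has $m\ge2$.

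**Theorem 1 (limits on stability).** *In any loss model, the following hold for all but finitely many $\gamma$.*

*(a) The non-Hermitian Hamiltonian $H-\frac{i\gamma}{2}\sum_jL_j^\dagger L_j$ is diagonalizable.*

*(b) Every Jordan block of $\mathcal L$ has size at most $N$.*

*(c) If the atoms evolve independently, $\mathcal L$ is diagonalizable.*

All proofs are in the Methods section. The argument for (a) also applies to the three-level Hamiltonian of Ref. [10], with probe and coupling Rabi frequencies $\Omega_p,\Omega_c$ and Rydberg width $\gamma_{\rm eff}$. On resonance its three eigenvalues coalesce only at

$$
\Omega_c=2\sqrt2\,\Omega_p,\qquad \gamma_{\rm eff}=3\sqrt3\,\Omega_p. \tag{3}
$$

Inside the stable window identified there, only their real parts coincide. A stable EP in a loss model with single-atom jumps therefore needs both quantum jumps and interactions.

### Non-Hermitian spectrum and exceptional points

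The following criterion shows how the bound $N$ is reached.

**Theorem 2 (CP criterion).** *Consider a loss model in which $P=\sum_jL_j^\dagger L_j$ is a projector. Put $Q=1-P$, and assume*

$$
L_j=QL_j,\qquad H=\tfrac12(B+B^\dagger),\qquad B=PBQ .
$$

*Suppose that $L_{j_m}B\cdots L_{j_1}B\neq0$ for some sequence of $m$ jumps. Then $\mathcal L$ has a Jordan block of size at least $m$ at $-\gamma/2$ for all but finitely many $\gamma$. This includes every $\gamma<2\sqrt{a_{\min}}$, where $a_{\min}$ is the smallest nonzero eigenvalue of $B^\dagger B$. If $m=N$, the stable order is exactly $N$.*

The condition on $H$ says that it anticommutes with $1-2P$. For real $H$, this is a CP symmetry of $H-i\gamma P/2$. Each eigenvalue $a>0$ of $B^\dagger B$ gives a doublet

$$
E_\pm=-\frac{i\gamma}{4}\pm\frac12\sqrt{a-\frac{\gamma^2}{4}} . \tag{4}
$$

The frequencies depend on the atom number through $a$. The Liouvillian eigenvalue $-i(E_\pm-E_\pm^*)=-\gamma/2$ does not. Beyond the CP-breaking point $a=\gamma^2/4$, the same eigenvalue comes from $-i(E_\pm-E_\mp^*)$. Every particle number thus contributes one and the same eigenvalue, and the jumps join these contributions into a Jordan chain.

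Three Rydberg systems meet the criterion with $m=N$, for arbitrary nonzero couplings.

1. **A blockaded cloud on resonance.** Here $P$ projects on the states with one Rydberg atom. If $|G_S\rangle$ has all survivors in $|g\rangle$, then $L_jB|G_S\rangle=\Omega_j|G_{S\setminus j}\rangle$ for $j\in S$.
2. **A resonant three-level ladder** $|g\rangle\leftrightarrow|r\rangle\leftrightarrow|r'\rangle$, with a long-lived Rydberg level $|r'\rangle$ and at most one atom outside $|g\rangle$. The same identity holds, with $P$ the projector on the states containing $|r\rangle$.
3. **Dipolar exchange of finite strength** between $N$ lossless Rydberg spins and one decaying spin. Here $B=\sigma_0^+\sum_jJ_j\sigma_j^-$, $L=\sigma_0^-$, and $n\le N$ counts excitations. One has $(LB)^N=N!\,Q\prod_jJ_j\sigma_j^-\ne0$. Exchange among the $N$ spins must vanish, as it does on a line at the magic angle.

For the gas of Eq. (1) we can say more. Call a set of atoms a *resonant clique* if all have $\Delta_j=0$ and every pair is blockaded.

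**Theorem 3 (order of the EP).**

*(a) For any geometry and any $\Omega_j,\Delta_j,V_{jk}$, the stable order at $-\gamma/2$ equals the size of the largest resonant clique.*

*(b) Let all $N$ atoms form a resonant clique with $\Omega_j=\Omega$. The order at $-\gamma/2$ is exactly $N$ for all $\Omega,\gamma>0$, except on the lines $\gamma=2\sqrt n\,\Omega$, $n=1,\dots,N$, where it is $N+2$.*

*(c) Let $N$ resonant atoms have arbitrary positions in three dimensions, with no interaction beyond $R_b$. Let $v=\pi R_b^3/6$, and let $\mathcal V$ be the volume covered by balls of diameter $R_b$ centred on the atoms. For all but finitely many $\gamma$, $\mathcal L$ has a Jordan block of size at least*

$$
1+\frac{\pi}{24\sqrt2}\Big(N-\frac{\mathcal V}{v}\Big). \tag{5}
$$

Part (a) shows that resonance and blockade are necessary as well as sufficient for this EP. In part (b), the whole drive–loss plane is exceptional, and the $N$ lines of CP-symmetry breaking raise the order by two. In part (c), a large Poisson gas of density $\varrho$ has $\mathcal V/(Nv)\to(1-e^{-\varrho v})/(\varrho v)<1$. Together with Theorem 1, its largest stable order is therefore proportional to $N$ at every density.

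The EP of part (b) is visible without special preparation. Starting with all atoms in $|g\rangle$, the time at which the last atom is lost has the Laplace transform

$$
f(s)=\Big(1+\frac{2s}{\gamma}\Big)^{-N}\prod_{n=1}^N\frac{n\Omega^2}{s(s+\gamma)+n\Omega^2}. \tag{6}
$$

The $N$-fold pole does not move when the drive changes. It contributes a delay

$$
T_*=2N/\gamma \tag{7}
$$

to the mean emptying time $T_*+(\gamma/\Omega^2)\sum_{n\le N}1/n$.

### Hysteresis trajectories

We now scan the probe intensity of a resonant blockaded cloud up and down in a total time $T_s$:

$$
\Omega_j(t)=\Omega_j^{\max}\sqrt{u(t)},\qquad u(t)=1-|1-2t/T_s| . \tag{8}
$$

All atoms start in $|g\rangle$. Let $G(t)$ be the mean number of atoms in $|g\rangle$, so that $\alpha=-\dot G$ is the net rate of probe absorption. The loop area is

$$
\mathcal A=\int_0^1(\alpha_{\rm up}-\alpha_{\rm down})\,du=\frac{2}{T_s}\big[N-2G(T_s/2)+G(T_s)\big]. \tag{9}
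$$

In an optically thin cloud, the transmitted flux encloses the same area.

**Theorem 4 (area law).** *Let $N\ge2$, $T_s=xT_*$ and $\Omega_j^{\max}\ge\Omega_m>0$ for all $j$. Then*

$$
\big|\mathcal A-\gamma F(x)\big|\le C\gamma\,\frac{\ln N}{\sqrt N},\qquad
F(x)=\begin{cases}0,&x\le1,\\ 1-1/x,&1\le x\le2,\\ 1/x,&x\ge2,\end{cases} \tag{10}
$$

*where $C$ depends only on $x$ and $\gamma/\Omega_m$.*

For large $N$, the area vanishes until the scan time reaches $T_*$, which is the order of the EP divided by its decay rate. It then rises to $\gamma/2$ at $2T_*$ and falls as $1/T_s$. The law does not depend on the beam profile or on the peak Rabi frequency. Independent atoms under the same scan give $\mathcal A\to\gamma/x$ for every $x>0$, so the threshold is caused by the interaction.

### Finite van der Waals interactions

By Theorem 3(a), replacing the hard blockade with finite $V_{jk}$ removes the exact stable EP at $-\gamma/2$. Its dynamical signatures survive, and small light shifts restore the Jordan block.

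**Theorem 5.** *Remove the projector $\mathcal P$ from Eq. (1).*

*(a) Let $\Delta_j=0$ and $|V_{jk}|\ge V$ for all pairs. Let the drive be constant or follow Eq. (8), and let $\Omega_*$ be the peak value of $(\sum_j\Omega_j^2)^{1/2}$. Starting with all atoms in $|g\rangle$, the state $\rho_V$ and the fully blockaded state $\rho$ satisfy*

$$
\|\rho_V(t)-\rho(t)\|_1\le\frac{\sqrt2\,\Omega_*}{V}\big[3+(3\Omega_*+5\gamma)t\big]. \tag{11}
$$

*(b) Let $V_{jk}=v_{jk}/\eta$ with fixed $v_{jk}>0$, and let $\gamma<2\min_j\Omega_j$. For all sufficiently small $\eta>0$, there are real detunings $\Delta_j=O(\eta)$ for which $\mathcal L$ has a Jordan block of size at least $N$ at $-\gamma/2$.*

The error in Eq. (11) is linear in $1/V$ and grows only polynomially with $N$ up to times of order $T_*$. If it is at most $\delta$ throughout a scan, Eq. (9) shows that the area changes by at most $3\gamma\delta/x$.

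### Discussions

The third-order EP in the model of Ref. [10] occupies the single parameter ratio (3). The EPs found here have arbitrary order, are caused by the interaction, and persist as the drive and loss are varied. Their order is the largest compatible with this persistence. EPs at tuned loss rates can exceed the bound, as Theorem 3(b) illustrates.

Two ingredients are known. Loss makes the Liouvillian triangular in particle number [17], and each factor in Eq. (6) is the waiting-time transform of resonance fluorescence [18]. For equal couplings, the cloud also obeys the equations of a resonant Jaynes–Cummings model damped through its atom. We claim no priority for jump-induced EPs in that special case [5]. Our contributions are the optimal bound, the criterion for arbitrary couplings, the classification by cliques, the area law and the finite-interaction results.

Our setting differs from the experiment of Ref. [10], which uses a resonant intermediate state, and we do not fit its data. The loops in Eq. (10) come from depletion and do not imply bistability. The stability is with respect to drive strengths, loss rate and atomic positions within a clique. It requires resonance, and requires that Rydberg atoms are lost rather than returned to $|g\rangle$. A direct test would count the surviving atoms of a small blockaded cloud as a function of time and compare with Eq. (6).

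## Methods

### Non-Hermitian Hamiltonian

**Proof of Theorem 1 and Eq. (3).** We use a standard fact about matrix pencils [1]. If $A_0$ and $A_1$ are Hermitian, then $A_0+zA_1$ is diagonalizable for all but finitely many complex $z$.

To see this, let $q(y,z)$ be the product of the distinct irreducible factors of $\det(y-A_0-zA_1)$, each monic in $y$. For real $z$ the matrix is Hermitian, so $q(A_0+zA_1,z)=0$. This polynomial identity then holds for all $z$. The discriminant of $q$ in $y$ is a nonzero polynomial in $z$. Away from its zeros, the matrix is annihilated by a polynomial with simple roots and is diagonalizable. Taking $z=-i\gamma/2$ proves (a).

Write $\mathcal L=\mathcal L_0+\gamma\mathcal J$, where

$$
\mathcal L_0X=KX+XK^\dagger,\qquad K=-iH-\frac\gamma2\sum_jL_j^\dagger L_j,\qquad \mathcal JX=\sum_jL_jXL_j^\dagger .
$$

With $R_0=(s-\mathcal L_0)^{-1}$, the jump expansion terminates:

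$$
(s-\mathcal L)^{-1}=\sum_{m=0}^NR_0(\gamma\mathcal JR_0)^m . \tag{12}
$$

The largest Jordan block at an eigenvalue has size equal to the order of the resolvent's pole there.

If $K$ is diagonalizable, so is $\mathcal L_0$, and $R_0$ has only simple poles. Each term of Eq. (12) visits each particle number at most once. The block $n=0$ has purely imaginary eigenvalues, so a pole with $\operatorname{Re}s<0$ has order at most $N$. Eigenvalues on the imaginary axis have no nontrivial Jordan blocks, because the evolution is bounded. This proves (b).

For independent atoms, $\mathcal L$ is a Kronecker sum of one-atom Liouvillians. Each is diagonalizable by (b) with $N=1$, which proves (c).

Finally, the resonant Hamiltonian of Ref. [10] has the characteristic equation

$$
\lambda^3+\frac{\gamma_{\rm eff}}2\lambda^2+\frac{\Omega_p^2+\Omega_c^2}{4}\lambda+\frac{\gamma_{\rm eff}\Omega_p^2}{8}=0,\qquad \lambda=-iE .
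$$

Matching this to $(\lambda+\gamma_{\rm eff}/6)^3$ gives Eq. (3). ∎

### Lindblad master equation

**Proof of Theorem 2.** Let $\Pi_a$ be the spectral projectors of $B^\dagger B$ with $a>0$. The no-jump evolution gives

$$
Pe^{Kt}Q=-i\sum_a f_a(t)B\Pi_a,\qquad \ddot f_a+\frac\gamma2\dot f_a+\frac a4f_a=0,
$$

with $f_a(0)=0$ and $\dot f_a(0)=1/2$. Hence

$$
f_a(t)=e^{-\gamma t/4}\,\frac{\sin\nu_at}{2\nu_a},\qquad \nu_a=\tfrac12\sqrt{a-\gamma^2/4}.
$$

For $X=QXQ$, it follows that

$$
\gamma\mathcal JR_0X=\sum_{a,b,j}w_{ab}(s)\,L_jB\Pi_aX\Pi_bB^\dagger L_j^\dagger,\qquad w_{ab}(s)=\gamma\int_0^\infty e^{-st}f_af_b\,dt . \tag{13}
$$

The result is again supported in $Q$, so Eq. (13) can be iterated.

Exclude the finitely many values $\gamma=2\sqrt a$. The poles of $w_{ab}$ lie at $-\gamma/2\pm i\nu_a\pm i\nu_b$, so $w_{ab}$ is regular at $-\gamma/2$ when $a\ne b$. For $a=b$,

$$
w_{aa}(s)=\frac{\gamma}{(2s+\gamma)\,[s(s+\gamma)+a]} . \tag{14}
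$$

The coefficient of $(s+\gamma/2)^{-m}$ in $(\gamma\mathcal JR_0)^mQ$ is therefore $\Phi^m(Q)$, where

$$
\Phi(X)=\sum_{a,j}\frac{\gamma}{2(a-\gamma^2/4)}\,L_jB\Pi_aX\Pi_aB^\dagger L_j^\dagger .
$$

For $\gamma<2\sqrt{a_{\min}}$ all weights are positive. Then $\Phi^m(Q)$ is a positive combination of operators $AA^\dagger$, with

$$
A=L_{j_m}B\Pi_{a_m}\cdots L_{j_1}B\Pi_{a_1}.
$$

Summing $A$ over the $a_i$ gives $L_{j_m}B\cdots L_{j_1}B$, which is nonzero for some sequence of jumps. Thus some $A$ is nonzero, and $\Phi^m(Q)\ne0$. Being rational in $\gamma$, it can vanish at only finitely many other values.

The map $(\gamma\mathcal JR_0)^m$ is the part of $\gamma\mathcal J(s-\mathcal L)^{-1}$ that lowers the particle number by exactly $m$. Other terms cannot cancel it, so the resolvent has a pole of order at least $m$. For $m=N$, Theorem 1(b) gives equality. ∎

**Proof of Theorem 3(a).** The sectors contained in a resonant clique form an invariant subspace of $\mathcal L$. Theorem 2 on that subspace gives the lower bound.

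For the upper bound, we show that a nonempty sector $S$ has the eigenvalue $-\gamma/2$ for infinitely many $\gamma$ only if $S$ is a resonant clique. In that sector, write

$$
K=-i(H^++H^-+D)-\gamma\hat k/2 .
$$

Here $\hat k$ counts Rydberg atoms, $H^\pm$ raise and lower it, and $D$ contains the detunings and finite interactions. The determinant of $\mathcal L_0+\gamma/2$ on the sector is a polynomial in $\gamma$. If it has infinitely many zeros, it vanishes for all $\gamma$, and we may let $\gamma\to\infty$.

The eigenvalues of $K$ then lie within $O(1)$ of the values $-\gamma k/2$. Those of $\mathcal L_0$ have the form $\kappa+\kappa'^*$. The value $-\gamma/2$ thus requires one eigenvalue $\kappa_0$ from $k=0$ and one eigenvalue $-\gamma/2+\delta$ from $k=1$, with $\delta=-\kappa_0^*$. Eliminating the other values of $k$ by a Schur complement gives

$$
\kappa_0=-\frac{\Omega_S^2}{2\gamma}+O(\gamma^{-2}),\qquad
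\delta\,\phi=\Big[-iD+\frac2\gamma(H^+H^--H^-H^+)\Big]\phi+O(\gamma^{-2}),
$$

where $\phi$ is a unit vector with $k=1$.

Pass to a subsequence along which $\phi$ converges. Since $\delta\to0$, the limit satisfies $D\phi=0$. Taking the real part of the scalar product with $\phi$, and multiplying by $2\gamma$, gives in the limit

$$
4\|H^-\phi\|^2-4\|H^+\phi\|^2=\Omega_S^2 . \tag{15}
$$

Let $|W_S\rangle=\sum_{j\in S}\Omega_j\sigma^j_{rg}|G_S\rangle/\Omega_S$. Then

$$
2\|H^-\phi\|=\Omega_S|\langle W_S|\phi\rangle|\le\Omega_S .
$$

Equation (15) therefore forces $\phi\propto|W_S\rangle$ and $H^+|W_S\rangle=0$. The amplitude of $H^+|W_S\rangle$ on an unblockaded pair $j,l$ is $\Omega_j\Omega_l/\Omega_S\neq0$, so every pair is blockaded. The condition $D|W_S\rangle=0$ gives $\Delta_j=0$ on $S$.

For all but finitely many $\gamma$, only resonant cliques therefore contribute a pole at $-\gamma/2$ to Eq. (12), and each such pole is simple. The sectors in any one term have distinct sizes. The order is at most the size of the largest resonant clique. ∎

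**Proof of Theorem 3(b).** With $n$ survivors, $a=n\Omega^2$. By Eqs. (13) and (14), the waiting time for the next loss has transform $n\Omega^2w_{aa}(s)$. Multiplying over $n$ gives Eq. (6).

The function $f(s)/s$ is the transform of the probability that the cloud is empty, and so is a matrix element of the resolvent. Since $s(s+\gamma)=(s+\gamma/2)^2-\gamma^2/4$, its pole at $-\gamma/2$ has order $N$, or $N+2$ if $\gamma=2\sqrt n\,\Omega$ for some $n\le N$.

For the upper bound, $K$ in a sector consists of the doublet (4) and a multiple of the identity on the singly excited states orthogonal to $|W_S\rangle$. It is diagonalizable unless $\gamma=2\sqrt n\,\Omega$, which holds for at most one $n$. For that $n$, $K$ has a block of size two, and $R_0$ has a pole of order at most three. Equation (12) gives the matching bounds. ∎

**Proof of Theorem 3(c).** Place open balls of diameter $R_b$ on a face-centred cubic lattice with nearest-neighbour distance $2R_b$. Atoms in one ball form a clique, and atoms in different balls do not interact. Suppose that $m$ balls are occupied, with $n_1,\dots,n_m$ atoms.

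On the invariant subspace in which all other atoms are lost, $\mathcal L$ is the Kronecker sum of $m$ clique Liouvillians. By part (a), their nilpotent parts $\mathcal N_i$ at $-\gamma/2$ have index $n_i$. With $d=\sum_i(n_i-1)$,

$$
\Big(\sum_i\mathcal N_i\Big)^d=\frac{d!}{\prod_i(n_i-1)!}\bigotimes_i\mathcal N_i^{\,n_i-1}\ne0 .
$$

There is thus a Jordan block of size at least $1+d$ at $-m\gamma/2$.

Now average over translations of the lattice, whose cell volume is $v_c=4\sqrt2R_b^3$. The mean of $\sum_in_i$ is $Nv/v_c$, and the mean of $m$ is $\mathcal V/v_c$. Some translation makes $d$ at least as large as its mean. Since $v/v_c=\pi/(24\sqrt2)$, Eq. (5) follows. ∎

### Hysteresis loops dynamics

**Proof of Theorem 4.** We use the exact representation of Eq. (2) by quantum trajectories [19]. Between losses, the normalized state is $\cos(\theta/2)|G_S\rangle-i\sin(\theta/2)|W_S\rangle$, with

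$$
\dot\theta=\Omega_S(t)-\frac\gamma2\sin\theta .
$$

Losses occur at rate $h=\frac\gamma2(1-\cos\theta)\le\gamma$ and reset $\theta$ to zero. Let $n(t)$ be the number of survivors.

*Counting noise.* The process $N-n(t)-\int_0^th\,dt'$ is a martingale whose variance is at most $N$. By Doob's inequality, its maximal modulus $X$ satisfies $\mathbb EX\le2\sqrt N$.

*Coherent oscillations.* Put $\epsilon=\gamma/(2\Omega_S)$. Between losses,

$$
\frac\gamma2\cos\theta=-\frac{d}{dt}\ln(1-\epsilon\sin\theta)-\frac{\dot\epsilon\sin\theta}{1-\epsilon\sin\theta}.
$$

Suppose that $\epsilon\le1/2$ and that $\epsilon$ is monotone on a loss-free interval, with end values $\epsilon_1,\epsilon_2$. Then

$$
\Big|\frac\gamma2\int\cos\theta\,dt\Big|\le2\epsilon_1+2\epsilon_2+2|\epsilon_1-\epsilon_2|=4\max\epsilon . \tag{16}
$$

Set $u_0=N^{-1/2}$ and $n_0=(\gamma/\Omega_m)^2\sqrt N$. Let $\tau$ be the first time at which $n\le n_0$, or $T_s$ if there is none. For $t<\tau$ and $u\ge u_0$,

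$$
\epsilon\le\frac{\gamma}{2\Omega_m\sqrt{nu}}\le\frac12 .
$$

Cut this range of times at every loss and at $T_s/2$. On each resulting interval $I$, let $n_I$ be the atom number and $u_I$ the minimum of $u$. The times with $u<u_0$ have total length $u_0T_s$. Equation (16) and the Cauchy–Schwarz inequality give

$$
Y:=\sup_{t\le\tau}\Big|\frac\gamma2\int_0^t\cos\theta\,dt'\Big|\le x\sqrt N+\frac{2\gamma}{\Omega_m}\Big(\sum_I\frac1{n_I}\Big)^{1/2}\Big(\sum_I\frac1{u_I}\Big)^{1/2}.
$$

Each atom number occurs on at most two intervals, so $\sum_I1/n_I\le2(1+\ln N)$. Each $u_I$ equals either $u_0$ or the value of $u$ at a loss, and each loss is used at most once. Since $h\le\gamma$,

$$
\mathbb E\sum_I\frac1{u_I}\le\frac2{u_0}+\gamma\int_{u\ge u_0}\frac{dt}{u}=2\sqrt N+xN\ln N .
$$

By Jensen's inequality, $\mathbb EY=O(\sqrt N\ln N)$.

*The area.* Define $\bar n(t)=\max(N-\gamma t/2,0)$. For $t\le\tau$, the definitions give $|n-\bar n|\le X+Y$. For $t>\tau$, we have $0\le n\le n_0$ and $0\le\bar n\le n_0+X+Y$. Therefore

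$$
\mathbb E\sup_t|n(t)-\bar n(t)|\le n_0+\mathbb EX+\mathbb EY=O(\sqrt N\ln N),
$$

with a constant depending only on $x$ and $\gamma/\Omega_m$. At most one atom is excited, so $|G-\mathbb En|\le1$. Substituting $\bar n$ for $G$ in Eq. (9) gives $\gamma F(x)$, with the error stated in Eq. (10). ∎

For comparison, take independent atoms with a fixed common peak Rabi frequency. The part of the upward scan with $u\ge1/2$ contains a number of windows of length $1/\gamma$ proportional to $N$. For large $N$, the drive is nearly constant on each window. By compactness, the one-atom no-jump propagator over a window then has norm uniformly below one. Hence $G(T_s/2)$ and $G(T_s)$ are exponentially small, and Eq. (9) gives $\mathcal A\to\gamma/x$.

### Imperfect blockade

**Proof of Theorem 5(a).** Write $H=H_\Omega+U$, where $U$ is the interaction, and let $P_k$ project on $k$ Rydberg atoms. The raising part of $H_\Omega$ is the compression of a bosonic creation operator. Its norm on the range of $P_k$ is therefore at most $\frac{\Omega_*}{2}\sqrt{k+1}$.

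Put $M=P_2H_\Omega P_1$ and $Z=U^{-1}M$, so that $\|Z\|\le\Omega_*/(\sqrt2V)$. We correct the blockaded solution by a first-order Schrieffer–Wolff term:

$$
\tilde\rho=\rho-\xi-\xi^\dagger,\qquad \xi=Z\rho .
$$

Let $\mathcal L_V$ be the generator at finite interaction, and let $\mathcal L'$ be the same generator without $U$. Since $U\rho=\rho U=0$,

$$
\mathcal L_V\rho=\dot\rho-i(M\rho-\rho M^\dagger),\qquad [U,\xi+\xi^\dagger]=M\rho-\rho M^\dagger .
$$

The leakage terms cancel, leaving

$$
\dot{\tilde\rho}-\mathcal L_V\tilde\rho=(\mathcal L'-\partial_t)(\xi+\xi^\dagger). \tag{17}
$$

The operator $\xi$ has $k=2$ on its left and $k\le1$ on its right. Bounding the commutator, anticommutator and jump terms separately gives

$$
\|\mathcal L'\xi\|_1\le\Big[\frac{\sqrt5+\sqrt3}{2}\Omega_*+\Big(\frac32+\sqrt2\Big)\gamma\Big]\|\xi\|_1\le(2\Omega_*+3\gamma)\|Z\| .
$$

Also $\|\dot\rho\|_1\le\Omega_*+2\gamma$, and $\int\|\dot Z\|dt\le2\max\|Z\|$ for either drive.

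We have $\tilde\rho(0)=\rho(0)$, and Lindblad evolution contracts the trace norm. Integrating Eq. (17) and adding $\|\tilde\rho-\rho\|_1\le2\|Z\|$ gives Eq. (11). ∎

**Proof of Theorem 5(b).** Consider a nonempty sector $S$ as $\eta$ and the $\Delta_j$ tend to zero. On the states with $k\ge2$, the interaction is invertible and of order $1/\eta$. A Schur complement shows that $|S|+1$ eigenvalues of $H-i\gamma\hat k/2$ tend to their blockade values. These are the doublet $E_\pm=-i\gamma/4\pm\nu_S$, with $\nu_S=\frac12\sqrt{\Omega_S^2-\gamma^2/4}>0$, and $-i\gamma/2$ with multiplicity $|S|-1$. The doublet eigenvalues are simple. They and their projectors $\Pi_\pm^S$ are analytic in $\eta$ and the $\Delta_j$ near zero.

The remaining eigenvectors have vanishing weight on $k\le1$, so their eigenvalues satisfy $\operatorname{Im}E\le-\gamma+o(1)$. Hence $-i(E-E'^*)=-\gamma/2$ is possible only for $E=E'=E_\pm$. In each sector, $R_0$ thus has at most a simple pole at $-\gamma/2$. Its residue is the completely positive map

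$$
X\mapsto\sum_{b\,:\,\operatorname{Im}E_b=-\gamma/4}\Pi_b^SX\,\Pi_b^{S\dagger},\qquad b\in\{+,-\}. \tag{18}
$$

Take the nested sectors $S_l=\{1,\dots,l\}$. At $\eta=0$ and zero detuning, first-order perturbation theory gives

$$
\frac{\partial\operatorname{Im}E_+^{S_l}}{\partial\Delta_j}=-\frac{\gamma\,\Omega_j^2}{8\nu_{S_l}\Omega_{S_l}^2}\quad(j\le l),
$$

and zero for $j>l$. This Jacobian is triangular and invertible. The implicit function theorem supplies real $\Delta_j=O(\eta)$ such that $\operatorname{Im}E_+^{S_l}=-\gamma/4$ for every $l$.

Now consider the block of Eq. (12) leading from $S_N$ to $S_1$. By Eq. (18), its coefficient of $(s+\gamma/2)^{-N}$ is a sum of completely positive maps. One of them has a Kraus operator proportional to

$$
\Pi_+^{S_1}L_2\,\Pi_+^{S_2}\cdots L_N\,\Pi_+^{S_N}.
$$

At $\eta=0$, each $L_l$ sends the doublet eigenvector to a nonzero multiple of $|G_{S_{l-1}}\rangle$, which $\Pi_+^{S_{l-1}}$ does not annihilate. The product is therefore nonzero, and remains so for small $\eta$. Completely positive maps cannot cancel one another, so the pole has order at least $N$. ∎
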